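\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\pd}{\partial}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ar}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\Nt}{\widetilde N}
\newcommand{\wt}{\widetilde}
\newcommand{\Lk}{\dot L^p_{\mathrm{kin}}}
\newcommand{\sn}{\mathsf n}
\newcommand{\se}{\mathsf e}
\newcommand{\sq}{\mathsf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

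\begin{document}

\title[The kinetic Regularity problem]{The Regularity problem for kinetic
Fokker--Planck operators on Lipschitz graph domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $L^p$ Regularity problem for the Kolmogorov operator
$\LL=\divg_v(A\nabla_v\cdot)-\pd_t-v\cdot\nabla_x$ on a domain
$\{v_m>\psi\}$. The graph function $\psi$ is Lipschitz for the kinetic
distance and may depend on all the remaining variables. The graph and the
measurable matrix $A$ satisfy Carleson conditions, with no smallness.

We introduce a boundary space which does not depend on the graph direction,
and prove existence and uniqueness for data in this space when $p>1$ is close
to $1$. Apart possibly from its endpoint, the range of solvability is dual to
that of the adjoint Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

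Let $m\ge1$. Write the points of $\G:=\R^m\times\R^m\times\R$ as $z=(v,x,t)$,
with $v=(\hat v,v_m)$, and let
\begin{equation}\label{E.op}
 \LL:=\divg(A\nabla\cdot)-Y,\qquad Y:=\pd_t+v\cdot\nabla_x,
\end{equation}
be the kinetic Fokker--Planck, or Kolmogorov, operator. Here $\nabla$ and
$\divg$ act in $v$ only, and $A(z)$ is a measurable symmetric matrix with
eigenvalues in $[\lambda,\lambda^{-1}]$. The geometry of $\LL$ is given by
\[
 z\circ z'=(v+v',\,x+x'+t'v,\,t+t'),\qquad
 \|z\|\approx|v|+|x|^{1/3}+|t|^{1/2}.
\]
We work on $\om:=\{v_m>\psi(\hat v,x,t)\}$. A function on $\pom$ is a function
of $(\hat v,x,t)$, and we also view it as a function on $\G$ which is constant
in $v_m$. The graph is assumed to be Lipschitz, in the sense that
\begin{equation}\label{E.lip}
 |\psi(\xi\circ q)-\psi(\xi)|\le\ell\|q\|,\qquad \xi\in\pom,\ q\in\G.
\end{equation}

The potential theory of such domains was developed in \cite{CNP,NP,LN2}.
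Nystr\"om \cite{N1}, and Litsg\aa rd and Nystr\"om \cite{LN1}, proved that the
Kolmogorov measure is an $A_\infty$ weight when $\psi$ is independent of $x_m$
and Carleson conditions hold. Those results concern the Dirichlet problem. The
Regularity problem asks instead for $L^p$ control of the nontangential maximal
function of $\nabla u$. For large Carleson coefficients it was solved in
\cite{DHP,MPT} for elliptic operators and in \cite{DLP} for parabolic
operators on cylinders. Dindo\v s \cite{D} recently settled the meaning of the
parabolic datum on time-varying graphs, and proved a Dirichlet--Regularity
dichotomy there. Kinetic Sobolev spaces and the kinetic Kato problem are
treated in \cite{AN,N2}. We know of no result on the Regularity problem for
\eqref{E.op} on these domains.\medskip

There are three obstacles. On $\pom$ the transport field contains the term
$\psi\,\pd_{x_m}$, whose coefficient is only H\"older continuous, so there is
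no flow along which to take half a derivative. The transversal derivative
$\pd_{v_m}$ does not commute with $\LL$. Finally, the boundary Harnack
principle and doubling property of \cite{NP,LN2} require $\psi$ to be
independent of $x_m$.\medskip

Let $\sigma=d\hat v\,dx\,dt$ on $\pom$, let $\Delta(\xi,r):=B(\xi,r)\cap\pom$,
let $\delta$ be the distance to $\pom$, and put $Q:=4m+2$. For
$f\in L^1_{\rm loc}(\pom)$ define
\[
 n_f(\xi,r):=\inf_{c\in\R}\fint_{\Delta(\xi,r)}\frac{|f-c|}r\,d\sigma,\qquad
 \beta_f(\xi,r):=\inf_a\fint_{\Delta(\xi,r)}\frac{|f-a|}r\,d\sigma,
\]
where $a$ runs over the affine functions of $\hat v$. Let $\alpha(z)$ be the
$L^2$ mean oscillation of $A$ on $B(z,\delta(z)/2)$. Our standing hypothesis
is that, for some $K_0<\infty$ and all $\xi\in\pom$, $r>0$,
\begin{equation}\label{E.carl}
 \int_0^r\!\!\int_{\Delta(\xi,r)}\beta_\psi(\cdot,s)^2\,d\sigma\frac{ds}s
 +\int_{B(\xi,r)\cap\om}\alpha^2\frac{dz}\delta\ \le\ K_0r^{Q-1}.
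\end{equation}
The first term gives the kinetic form of the Lewis--Murray condition, as in
\cite{N1,LN1}. The second gives a weak form of the Dahlberg--Kenig--Pipher
condition. Following Dorronsoro \cite{Do} (see also \cite{AMV}), we let
$\Lk(\pom)$ consist of the $f$ for which
\begin{equation}\label{E.norm}
 \|f\|_{\Lk}:=\Big\|\sup_{r>0}n_f(\cdot,r)\Big\|_p
 +\Big\|\Big(\int_0^\infty\beta_f(\cdot,r)^2\frac{dr}r\Big)^{1/2}\Big\|_p<\infty.
\end{equation}

\begin{theorem}\label{T.main}
Assume \eqref{E.lip} and \eqref{E.carl}. There is
$p_0=p_0(m,\lambda,\ell,K_0)>1$ such that the following holds for $1<p<p_0$.
For every $f\in\Lk(\pom)$ there is a unique solution of $\LL u=0$ in $\om$
with $\Nt(\nabla u)\in L^p(\pom)$ which tends to $f$ nontangentially almost
everywhere, and
\begin{equation}\label{E.R}
 \|\Nt(\nabla u)\|_p\le C\|f\|_{\Lk},\qquad C=C(m,\lambda,\ell,K_0,p).
\end{equation}
\end{theorem}

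The admissible exponents are determined by the adjoint Dirichlet problem. The
notation is that of Definition \ref{D.bvp}.

\begin{theorem}\label{T.dual}
Assume \eqref{E.lip} and \eqref{E.carl}, and let $1<p<\infty$.
\begin{enumerate}
\item If $(D_{\LL^*})_{p'}$ is solvable, then $(R_\LL)_p$ is solvable.
\item If $(R_\LL)_p$ is solvable, then $(D_{\LL^*})_q$ is solvable for all
$q>p'$.
\end{enumerate}
\end{theorem}

In contrast with \cite{D}, where the coefficients are arbitrary, part (1) does
not assume Regularity solvability at some other exponent. The next result shows
that \eqref{E.norm} is attached to the set $\pom$, and that the expected three
derivatives control it.

\begin{theorem}\label{T.datum}
Let $1<p<\infty$.
\begin{enumerate}
\item If \eqref{E.lip} and \eqref{E.carl} hold in two coordinate systems
related by a rotation of $v$ and $x$, then the two norms \eqref{E.norm} are
comparable.
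\item If $\psi=0$ and $f\in C_c^\infty(\pom)$, then
\[
 \|f\|_{\Lk}\lesssim\|\nabla_{\hat v}f\|_p+\big\||Y|^{1/2}f\big\|_p
 +\big\||D_x|^{1/3}f\big\|_p.
\]
\end{enumerate}
\end{theorem}

We take two ideas from \cite{D}. The first is to handle fractional regularity
on a moving boundary one dimension higher, where the Hofmann--Lewis
mollification \cite{HL} turns the condition on the graph into Carleson bounds.
The second is to estimate $\nabla u$ by pairing with an adjoint
Poisson--Dirichlet solution, which goes back to \cite{MPT}; see also \cite{F}.
Flattening the boundary would destroy the structure of $Y$, so we stay in
$\om$. The new tool is the corrector $\frac16\pd_{v_m}^2(bD^3)$ of Lemma
\ref{L.corr}, where $D$ is a regularised height. Two transversal derivatives
are what it takes for the transport term to become a divergence in $v$. The
choice of $b$ is the normalisation of Kenig and Pipher \cite{KP}.\medskip

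Theorem \ref{T.main} also needs Dirichlet solvability beyond the setting of
\cite{LN1}, and we include a proof of this auxiliary fact. We do not prove the
reverse of \eqref{E.R} or the case $q=p'$ of Theorem \ref{T.dual}(2). We do
not treat the Neumann problem, or boundaries in the position variable $x$.
\medskip

Sections \ref{S.not} and \ref{S.quoted} contain the notation and the basic
estimates. The correctors are built in Section \ref{S.ext} and applied to the
Dirichlet problem in Section \ref{S.dir}. Theorems \ref{T.main} and
\ref{T.dual} are proved in Section \ref{S.dual}, and Theorem \ref{T.datum} in
Section \ref{S.datum}.

\section{Notation}\label{S.not}

Constants depend on $m,\lambda,\ell,K_0$, the exponents, and any assumed
solvability constant. We fix a metric $d(z,z')=\|z^{-1}\circ z'\|$ which is
homogeneous for the dilations $(rv,r^3x,r^2t)$, and is invariant under
rotations and under $(v,x,t)\mapsto(v,-x,-t)$; see \cite{HS}. Balls have
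measure $cr^Q$. The last reflection preserves our hypotheses and exchanges
$\LL$ with $\LL^*=\divg(A\nabla\cdot)+Y$. Hence all results hold for both
operators. We put $A=I$ outside $\om$.

Let $V:=\pd_{v_m}$ and $S:=\pd_{x_m}$. Then $S$ commutes with $V$ and $Y$, and
\begin{equation}\label{E.comm}
 VY-YV=S,\qquad V^2Y-YV^2=2VS.
\end{equation}
A \emph{monomial} $Z$ is a product of the fields $\pd_{v_i}$, $Y$, $\pd_{x_i}$,
which have degrees $1$, $2$, $3$. A \emph{bump} for a ball $B$ of radius $r$ is
a smooth $0\le\eta\le1$, equal to $1$ on $B$ and supported in $2B$, with
$|Z\eta|\le C_Zr^{-\deg Z}$. We fix a smooth nondecreasing $\theta$ with
$\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$.

\subsection{The graph coordinates}
Write $z+se_m$ for $(v+se_m,x,t)$. Put $h:=v_m-\psi$ and
$\pi z:=z-h(z)e_m\in\pom$. By \eqref{E.lip}, $|h|\approx\delta$, and
$\Delta(\xi,r)$ lies between two boxes of the form
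\begin{equation}\label{E.box}
 |\hat v-\hat v_\xi|<cr,\qquad |x-x_\xi-(t-t_\xi)v_\xi|<cr^3,\qquad
 |t-t_\xi|<cr^2.
\end{equation}
Thus $\sigma(\Delta(\xi,r))\approx r^{Q-1}$. In the coordinates $z=\xi+se_m$ we
have $dz=d\sigma(\xi)\,ds$. Since $z\circ q$ and $\xi\circ q\circ(0,sq_te_m,0)$
differ only in $v_m$,
\begin{equation}\label{E.hold}
 |\psi(z\circ q)-\psi(z)|\lesssim\|q\|+\|q\|^{2/3}\delta(z)^{1/3}.
\end{equation}
We cover $\om$ by Whitney balls $I=B(z_I,r_I)$, $r_I=\delta(z_I)/100$, such
that the balls $10I$ have bounded overlap. Let $\chi_I$ be a partition of unity
supported in $2I$ with $|Z\chi_I|\lesssim r_I^{-\deg Z}$, and put
$\rho:=\sum r_I\chi_I\approx\delta$.

\subsection{The functionals}
Let $\Upsilon(\xi):=\{z\in\om:d(z,\xi)<a\delta(z)\}$, with $a$ large, and put
\begin{gather*}
 Ng(\xi):=\sup_{\Upsilon(\xi)}|g|,\qquad
 \Nt g(\xi):=\sup_{z\in\Upsilon(\xi)}\Big(\fint_{B(z,\delta(z)/2)}|g|^2\Big)^{1/2},\\
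 \Ar g(\xi)^2:=\int_{\Upsilon(\xi)}|g|^2\frac{dz}{\delta^Q},\qquad
 \Cc g(\xi)^2:=\sup_{r>0}r^{1-Q}\int_{B(\xi,r)\cap\om}|g|^2\frac{dz}\delta.
\end{gather*}
We call $\kappa$ \emph{Carleson} if $\Cc\kappa$ is bounded. The uncentred
maximal operator on $\pom$ is $\M$. In graph coordinates these are the usual
tent space functionals over the Ahlfors regular space $\pom$, and their $L^p$
norms do not depend on $a$, up to constants. For $1<p<\infty$, $2<q<\infty$ and
$\kappa$ Carleson,
\begin{gather}
 \int_\om|g_1g_2|\frac{dz}\delta\lesssim\|\Ar g_1\|_p\|\Ar g_2\|_{p'},\qquad
 \|\Ar g\|_q\lesssim\|\Cc g\|_q,\label{E.tent}\\
 \|\Ar(\kappa g)\|_p\lesssim\|Ng\|_p,\qquad
 \int_{B(\xi,r)\cap\om}\Big(\frac{\kappa^2}\delta+\frac1r\Big)|g|
 \lesssim\int_{\Delta(\xi,Cr)}Ng\,d\sigma.\label{E.emb}
\end{gather}
See \cite{CMS,CV}. The proofs use only Ahlfors regularity; compare \cite{Am}.

\subsection{The boundary space}
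For $z\in\om$ and a fixed large $C_0$, we write $n_f(z)$ and $\beta_f(z)$ for
the values at $(\pi z,C_0\delta(z))$. These numbers increase, up to constants,
when a ball is replaced by a larger one of comparable radius. Hence
\begin{equation}\label{E.norm2}
 \|f\|_{\Lk}\approx\|Nn_f\|_p+\|\Ar\beta_f\|_p.
\end{equation}
Also $\beta_f\le n_f$, $n_\psi\lesssim1$, and $\beta_\psi$ is Carleson. If
$\eta$ is a bump for $B(\xi,r)$ with $\xi\in\pom$, then
\begin{equation}\label{E.bump}
 \|\eta|_\pom\|_{\Lk}\lesssim r^{(Q-1)/p-1}.
\end{equation}
Indeed, $n_\eta$ and $\beta_\eta$ vanish on balls missing the support. At
scales $s\le r$, Taylor's formula gives $n_\eta\lesssim1/r$ and
$\beta_\eta\lesssim\beta_\psi/r+s/r^2$, and \eqref{E.emb} applies. At scales
$s>r$ both are $O(r^{Q-1}s^{-Q})$.

\subsection{The Dirichlet and the Regularity problem}
Equations and inequalities for $\LL u$ are meant in distributions, with
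$u,\nabla u\in L^2_{\rm loc}$. For $f\in C_c(\pom)$, let $u_f$ and $u_f^*$ be
the bounded solutions for $\LL$ and $\LL^*$ which are continuous on
$\overline\om$ and equal $f$ on $\pom$. They are constructed in
\S\ref{ss.measure}.

\begin{definition}\label{D.bvp}
The problem $(D_\LL)_q$ is solvable if $\|Nu_f\|_q\le C\|f\|_q$ for all
$f\in C_c(\pom)$. The problem $(R_\LL)_p$ is solvable if the existence,
uniqueness and estimate of Theorem \ref{T.main} hold for this $p$, and $u=u_f$
whenever $f\in\Lk$ is Lipschitz and compactly supported.
\end{definition}

\section{Quoted kinetic results and their consequences}\label{S.quoted}

\subsection{The interior theory}
Left convolution on $\G$ commutes with $\nabla$ and $Y$. Mollifying in this way
gives the product rule for $Y$ and the chain rule
\begin{equation}\label{E.chain}
 \LL\Phi(u)=\Phi'(u)\LL u+\Phi''(u)A\nabla u\cdot\nabla u,
\end{equation}
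when $\LL u$ is locally bounded and $\Phi',\Phi''$ are continuous and bounded.
The same argument gives the energy inequality, and shows that our sub- and
supersolutions belong to the classes used in the following references.

\begin{theorem}[\cite{GIMV,GI,GM}]\label{T.int}
Let $B=B(z,r)$.
\begin{enumerate}
\item If $u\ge0$ and $\LL u\ge-g$ in $2B$, with $g\ge0$ constant, then
\[
 \sup_Bu+r\Big(\fint_B|\nabla u|^2\Big)^{1/2}\lesssim\fint_{2B}u+r^2g.
\]
If $\LL u$ is bounded, then $u$ is locally H\"older continuous, with uniform
estimates.
\item For each $M\ge1$ there are $K,C,\varepsilon>0$ with the following
property. Put $B^-:=MB\cap\{t\le t_z-r^2\}$. If $u\ge0$ and $\LL u\le0$ in
$KB$, then
\[
 \Big(r^{-Q}\int_{B^-}u^\varepsilon\Big)^{1/\varepsilon}\le C\inf_{B(z,r/K)}u.
\]
If moreover $\LL u=0$, then $\sup_{B^-}u\le Cu(z)$.
\end{enumerate}
\end{theorem}

\noindent The references use fixed cylinders. The form above follows by the
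usual covering and chaining arguments.

\begin{lemma}\label{L.decay}
There is $\vartheta>0$ such that the following hold.
\begin{enumerate}
\item If $u\ge0$ is a subsolution in $B(\xi,R)$, $\xi\in\pom$, and vanishes
outside $\om$, then $\sup_{B(\xi,r)}u\lesssim(r/R)^\vartheta\sup_{B(\xi,R)}u$
for $r<R$.
\item (Maximum principle.) If $u$ is a solution in an open set $O\subset\om$,
is bounded above, and has $\limsup u\le0$ at each point of $\pd O$, then
$u\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $C_1$ and then large $C_2$, the ball of radius $r$ about
$\xi\circ(0,0,-C_1r^2)-C_2re_m$ lies outside $\om$ and in $\{t\le t_\xi-r^2\}$.
Theorem \ref{T.int}(2), applied to $\sup_{B(\xi,Kr)}u-u$, gives
$\sup_{B(\xi,r/K)}u\le(1-c)\sup_{B(\xi,Kr)}u$. Iteration proves (1). For (2),
extend $(u-\ep)_+$ by zero, apply (1), and let $R\to\infty$.
\end{proof}

\subsection{Energy solutions}
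Let $\HH$ be the space of $w$ with $\nabla w,\,w/\delta\in L^2(\om)$. Hardy's
inequality on the lines parallel to $e_m$ gives
$\|w/\delta\|_2\lesssim\|\nabla w\|_2$. Let $\Psi:=\eta_R\,\theta(\rho/\ep)$,
where $\eta_R$ is a bump for $B(\xi_0,R)$ and $\xi_0\in\pom$. Then
$\delta|\nabla\Psi|+\delta^2|Y\Psi|$ is bounded, and tends to zero pointwise as
$\ep\to0$ and $R\to\infty$. Thus $\Psi w\to w$ in $\HH$, and $C_c^\infty(\om)$
is dense in $\HH$.

\begin{lemma}\label{L.energy}
For $g\in\HH'$ there is a unique $w\in\HH$ with $\LL w=g$, and
$\|w\|_\HH\lesssim\|g\|_{\HH'}$. If $w,\phi\in\HH$ and
$\LL w,\LL^*\phi\in\HH'$, then
$\langle\LL w,\phi\rangle=\langle\LL^*\phi,w\rangle$.
\end{lemma}

\begin{proof}
The form $\int A\nabla w\cdot\nabla\varphi-wY\varphi$ is continuous in
$w\in\HH$ for each test function $\varphi$, and is coercive on test functions.
Existence and the bound follow from Lions' lemma \cite{Li}. If $w,\phi\in\HH$
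and $Yw,Y\phi\in\HH'$, the product rule gives
\[
 \langle Yw,\Psi\phi\rangle+\langle Y\phi,\Psi w\rangle=-\int w\phi\,Y\Psi.
\]
The right side tends to zero by dominated convergence. Hence
$\langle Yw,\phi\rangle=-\langle Y\phi,w\rangle$, which gives the duality and,
for $\phi=w$, uniqueness.
\end{proof}

\begin{lemma}\label{L.zero}
Let $B$ be a ball. Suppose that $|\LL u|\le g$ in $B\cap\om$, with $g$
constant, and that $\nabla u,\,u_+/\delta\in L^2(B\cap\om)$. Then $u_+$,
extended by zero, satisfies $\LL u_+\ge-g$ in $B$.
\end{lemma}

\begin{proof}
Approximate $s_+$ by smooth convex functions $\Phi$ which vanish for $s\le0$
and have $0\le\Phi'\le1$. Test \eqref{E.chain} with $\varphi\,\theta(\rho/\ep)$,
where $0\le\varphi\in C_c^\infty(B)$. The terms in which $\theta$ is
differentiated are at most
\[
 C_{\Phi,\varphi}\int_{B\cap\om\cap\{\delta\approx\ep\}}
 \Big(|\nabla u|\frac{u_+}\delta+\frac{u_+^2}{\delta^2}\Big).
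\]
This tends to zero with $\ep$. Now let $\Phi\to s_+$.
\end{proof}

\subsection{The Kolmogorov measure and potentials}\label{ss.measure}

\begin{lemma}\label{L.cont}
Let $F$ be bounded and continuous on $\overline\om$, with $\nabla F\in L^2$.
If $w\in\HH$ and $u=F-w$ is a solution, then $u$ is bounded and continuous on
$\overline\om$, and $u=F$ on $\pom$.
\end{lemma}

\begin{proof}
Let $B=B(\xi,R)$, $\xi\in\pom$, and $c=\sup_{B\cap\om}F$. Then
$(u-c)_+\le|w|$, so $(u-c)_+$ is a subsolution in $B$ by Lemma \ref{L.zero}.
By Theorem \ref{T.int}(1) it is $O(R^{1-Q/2}\|w\|_\HH)$ on $\frac12B$. Letting
$R\to\infty$ bounds $u$ above. Lemma \ref{L.decay}(1) gives
$\limsup_{z\to\xi}u\le c$, and we let $R\to0$. The same applies to $-u$.
\end{proof}

For $F\in C_c^\infty(\G)$, solve $\LL w=\LL F$ in $\HH$. Then $u_F=F-w$ has
$\nabla u_F\in L^2(\om)$. The maximum principle and uniform approximation now
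give $u_f$ for all $f\in C_c(\pom)$, together with measures $\omega^z$ such that
$u_f(z)=\int f\,d\omega^z$. Applying Lemma \ref{L.decay}(1) to $1-u_\eta$, for
bumps $\eta$, shows that $\omega^z$ is a probability measure and that
\begin{equation}\label{E.bourg}
 \omega^z\big(\Delta(\pi z,K\delta(z))\big)\ge1-CK^{-\vartheta},\qquad K\ge1.
\end{equation}
By monotone approximation, $\omega^z(E)$ is a solution if $E$ is open or
compact. It tends to $1$ at interior points of $E$, and to $0$ at points of
$\pom\setminus\overline E$.

For bounded $\mu$ with compact support in $\om$, the \emph{potential} of $\mu$
is the solution $\phi\in\HH$ of $\LL\phi=-\mu$. The adjoint potential is
defined in the same way.

\begin{lemma}\label{L.pot}
A potential is continuous on $\overline\om$ and vanishes on $\pom$. If
$|\mu|\le r^{-2}\one_{B(z,r)}$ and $\delta(z)\lesssim r$, then
$|\phi|\lesssim1$.
\end{lemma}

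\begin{proof}
We have $\|\phi/\delta\|_2\lesssim\|\delta\mu\|_2\lesssim r^{Q/2-1}$. Apply
Lemma \ref{L.zero} and Theorem \ref{T.int}(1) to $\phi_\pm$ on $B(z_1,R)$, where
$R=\max\{r,d(z_1,z)/4\}$. If $R>r$, the doubled ball misses the support of
$\mu$. In either case $|\phi(z_1)|\lesssim1$. Continuity at $\pom$ follows from
Lemma \ref{L.decay}(1).
\end{proof}

\section{The extension and the correctors}\label{S.ext}

\subsection{The mollification}
Let $\varphi\in C_c^\infty(B(0,1))$ be nonnegative and even in $v$, with
integral one. For a small constant $c$ and $\rho=\rho(z)$, put
\[
 \PP f(z)=\PP_\varphi f(z):=\int f\big(z\circ(c\rho q_v,\,c^3\rho^3q_x,\,
 c^3\rho^2q_t)\big)\varphi(q)\,dq.
\]
The time variable carries one more power of $c$ than homogeneity would suggest.

\begin{lemma}\label{L.moll}
The constant $c$ can be fixed so that the following hold.
\begin{enumerate}
\item $F=\PP f$ is smooth in $\om$ and tends to $f$ nontangentially at
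Lebesgue points. Moreover $|\nabla F|\lesssim n_f$, and
$|ZF|\lesssim\delta^{1-\deg Z}\beta_f$ if $Z=V$ or $\deg Z\ge2$.
\item $D:=v_m-\PP\psi$ satisfies $D\approx\delta$ and
$|VD-1|+D|V^2D|\le\frac1{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\PP$ is supported in $B(z,\delta(z)/2)$, and its $Z$-derivative
in $z$ is $O(\delta^{-Q-\deg Z})$. The operator $\PP$ reproduces affine
functions $a$ of $\hat v$. So whenever $Za=0$,
\[
 |ZF(z)|\lesssim\delta^{-\deg Z}\fint_{\Delta(\pi z,C_0\delta)}|f-a|\,d\sigma.
\]
The same bound holds for $F-a$ with $\deg Z=0$. This proves (1).

Since $V\psi=0$, differentiation and integration by parts in $q$ give
\begin{gather*}
 V\PP_\varphi\psi=-\rho^{-1}\PP_{\varphi_1}\psi-\rho^{-1}V\rho\,\PP_{\varphi_2}\psi,\\
 \varphi_1:=q_t\pd_{x_m}\varphi,\qquad
 \varphi_2:=(Q+q_v\cdot\nabla_v+3q_x\cdot\nabla_x+2q_t\pd_t)\varphi.
\end{gather*}
Both kernels have integral zero and are independent of $c$, and the formula can
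be iterated. By \eqref{E.hold}, $\psi$ oscillates by at most $Cc^{2/3}\delta$ on
the set of integration. Hence
\[
 \delta^{-1}|\PP\psi-\psi|+|V\PP\psi|+\delta|V^2\PP\psi|\le Cc^{2/3},
\]
with $C$ independent of $c$. This proves (2).
\end{proof}

Put $\wt A:=\sum\chi_I\fint_IA$. Then $|Z\wt A|\lesssim\delta^{-\deg Z}\alpha$
for $\deg Z\ge1$, and $\int_I|A-\wt A|^2\lesssim\int_I\alpha^2$. So
\[
 \kappa:=\alpha+|A-\wt A|+\beta_\psi
\]
is bounded and Carleson. We may replace $\kappa$ by any larger function with
these two properties.

Let $\sn,\se$ be nonnegative functions with $\kappa\sn\lesssim\se\lesssim\sn$.
For smooth $g$ we write
\begin{itemize}
\item $g\in O_j(\se)$ if $|Zg|\le C_Z\delta^{j-\deg Z}\se$ for all $Z$,
including the identity;
\item $g\in\EE(\sn,\se)$ if $|g|\lesssim\sn$ and
$|Zg|\le C_Z\delta^{-\deg Z}\se$ for $\deg Z\ge1$.
\end{itemize}
The class $\EE(1,\kappa)$ is stable under composition with smooth functions,
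and $\EE(\sn,\se)$ is stable under multiplication by $\EE(1,\kappa)$. By Lemma
\ref{L.moll}, $|\nabla D|\approx1$ and
\begin{equation}\label{E.D}
 \begin{gathered}
 \wt A,\ \nabla D\in\EE(1,\kappa),\qquad VD-1\in O_0(\kappa),\\
 YD\in O_{-1}(\kappa),\qquad SD\in O_{-2}(\kappa).
 \end{gathered}
\end{equation}

\subsection{The correctors}
For a matrix $\Xi$ put $(\divg\Xi)_i:=\sum_j\pd_{v_j}\Xi_{ij}$. This field is
divergence free when $\Xi$ is antisymmetric.

\begin{lemma}\label{L.corr}
Let $b$ and the components of a vector field $W$ belong to $\EE(\sn,\se)$, and
suppose that $|W\cdot\nabla D-b\,\wt A\nabla D\cdot\nabla D|\lesssim\se$. Then
$\zeta:=\frac16V^2(bD^3)$ satisfies $\zeta-bD\in O_1(\se)$ and
\begin{equation}\label{E.corr}
 A\nabla\zeta=W+\divg(D\Xi)+\rr,\qquad Y\zeta=Vg,
\end{equation}
where $\Xi$ is smooth and antisymmetric, $g$ is smooth, $|\Xi|\lesssim\sn$ and
$|\rr|+|g|\lesssim\se$.
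\end{lemma}

\begin{proof}
The first assertion follows from \eqref{E.D} and
\begin{equation}\label{E.zeta}
 \zeta=bD\big((VD)^2+\tfrac12DV^2D\big)+D^2\,VD\,Vb+\tfrac16D^3V^2b.
\end{equation}
By \eqref{E.comm}, $Y\zeta=Vg$ with $g=\frac16(VY-2S)(bD^3)$. We have
$Y(bD^3)\in O_1(\se)$ and $S(bD^3)\in O_0(\se)$, so $|g|\lesssim\se$.

Next, $A\nabla\zeta=b\wt A\nabla D+O(\se)$. Put
\[
 W':=b\wt A\nabla D-W,\qquad
 \Xi:=|\nabla D|^{-2}(W'\otimes\nabla D-\nabla D\otimes W').
\]
Then $\Xi\in\EE(\sn,\se)$. Since $|W'\cdot\nabla D|\lesssim\se$, we get
$\divg(D\Xi)=\Xi\nabla D+D\divg\Xi=W'+O(\se)$.
\end{proof}

The corrector need not have a sign. For $W=e_m$ we obtain one by averaging $b$
over many scales.

\begin{lemma}\label{L.weight}
After enlarging $\kappa$, there is a smooth $\zeta\approx\delta$ which
satisfies \eqref{E.corr} with $W=e_m$, $\sn=1$ and $\se=\kappa$.
\end{lemma}

\begin{proof}
Let $b_0:=VD/(\wt A\nabla D\cdot\nabla D)$, so that $b_0\approx1$ and
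$b_0\in\EE(1,\kappa)$. For large $M$ put
\[
 b(z):=\frac1M\int_0^\infty b_0(z+se_m)
 \Big[\theta\Big(\frac s{D(z)}\Big)-\theta\Big(\frac s{e^MD(z)}\Big)\Big]\frac{ds}s.
\]
This is an average of values of $b_0$, so $b\approx1$. On the range of
integration $\delta(z+se_m)\approx s\ge D(z)$, and $Y$ acts on $b_0(z+se_m)$ as
$Y-sS$. So a derivative of degree $k\ge1$ of this factor is
$O(s^{-k}\kappa(z+se_m))$. A derivative of degree $k\ge1$ of the bracket is
$O(\delta^{-k})$, and is supported on two intervals of logarithmic length
$\log2$. It follows that
\[
 |Zb|\le C_ZM^{-1}\delta^{-\deg Z},\qquad\deg Z\ge1,
\]
with $C_Z$ independent of $M$. By \eqref{E.zeta} and Lemma \ref{L.moll}(2), we
can fix $M$ so that $\zeta=\frac16V^2(bD^3)\approx\delta$.

Now $b-b_0$ is the same average of $b_0(z+se_m)-b_0(z)$, and this difference is
at most $\int_0^s|Vb_0|(z+s'e_m)\,ds'$. The bounds above give
$b-b_0\in O_0(\kappa')$, where
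\[
 \kappa'(z):=\kappa(z)+\frac1{\delta(z)}\int_0^{2e^MD(z)}\kappa(z+se_m)\,ds.
\]
This function is bounded, and is Carleson by Cauchy--Schwarz and Fubini. Apply
Lemma \ref{L.corr} with $\kappa'$ in place of $\kappa$.
\end{proof}

\begin{proposition}\label{P.green}
Let $\zeta$ be as in Lemma \ref{L.weight}, and let $\eta$ be a bump for
$B=B(\xi,r)$, $\xi\in\pom$. If $\Phi\in C(\overline\om)$,
$\nabla\Phi\in L^2(\om)$ and $\LL\Phi\in L^1(\om)$, then
\[
 \Big|\int_\om\eta^2\zeta\,\LL\Phi-\int_\pom\eta^2\Phi\,d\sigma\Big|
 \lesssim\int_\om\eta\Big(\kappa+\frac\delta r\Big)|\nabla\Phi|
 +\frac1r\int_{2B\cap\om}|\Phi|.
\]
\end{proposition}

\begin{proof}
Put $\Psi:=\eta^2\theta(D/\ep)$. By \eqref{E.corr}, and because
$\divg(\Psi D\Xi)$ is divergence free,
\begin{multline*}
 \int\Psi\zeta\,\LL\Phi=\int\Phi\,V\Psi-\int\Psi(\rr+ge_m)\cdot\nabla\Phi\\
 +\int(D\Xi-\zeta A)\nabla\Psi\cdot\nabla\Phi+\int\Phi(\zeta Y\Psi-gV\Psi).
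\end{multline*}
The second integral, and all terms in which $\eta$ is differentiated, obey the
stated bound. The function $V[\theta(D/\ep)]$ is nonnegative, is supported where
$\delta\approx\ep$, and has integral one on each line parallel to $e_m$. Its
contribution to the first integral therefore tends to
$\int_\pom\eta^2\Phi\,d\sigma$. As $|\zeta YD|+|g|\lesssim\kappa$, the other
terms in which $\theta$ is differentiated are at most
\[
 C_\Phi\int_{2B\cap\om\cap\{\delta\approx\ep\}}\big(|\nabla\Phi|+\kappa/\ep\big).
\]
This tends to zero by Cauchy--Schwarz, since
$\int_{2B\cap\om}\kappa^2/\delta<\infty$.
\end{proof}

\subsection{An approximate solution}

\begin{proposition}\label{P.approx}
Let $f\in\Lk(\pom)$, $F=\PP f$ and $\se:=\beta_f+\kappa n_f$. There is a smooth
$\wt F$ on $\om$ with $|\wt F-F|\lesssim\delta n_f$, $|\nabla\wt F|\lesssim n_f$
and
\[
 \LL\wt F=\divg\rr+\sq,\qquad|\rr|\lesssim\se,\qquad
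 |\sq|\lesssim\kappa\se/\delta.
\]
Moreover $\|\Ar\se\|_p\lesssim\|f\|_{\Lk}$.
\end{proposition}

\begin{proof}
The last bound follows from \eqref{E.emb} and \eqref{E.norm2}. Apply Lemma
\ref{L.corr} with $\sn=n_f$, $W=\wt A\nabla F$ and
$b=W\cdot\nabla D/(\wt A\nabla D\cdot\nabla D)$. We obtain $\zeta_f$ such that
\[
 \divg\big(A\nabla(F-\zeta_f)\big)+Y\zeta_f=\divg O(\se).
\]
It remains to treat $YF$. Put $G:=D^2/2$ and $T:=G\,VF\in O_2(\beta_f)$. By
\eqref{E.comm},
\begin{align*}
 YF&=(1-V^2G)\,YF+V(VG\,YF-G\,VYF)+G\,V^2YF,\\
 G\,V^2YF&=Y(G\,V^2F)+2ST-YG\,V^2F-2\,SG\,VF,\\
 ST&=V(YT)-Y(VT).
\end{align*}
Thus $YF=Vg_1+YR-\sq$, where
\begin{gather*}
 g_1:=VG\,YF-G\,VYF+2YT,\qquad R:=G\,V^2F-2VT,\\
 \sq:=(V^2G-1)\,YF+YG\,V^2F+2\,SG\,VF.
\end{gather*}
By Lemma \ref{L.moll}, $|g_1|\lesssim\beta_f$ and $R\in O_1(\beta_f)$. By
\eqref{E.D}, $|V^2G-1|+|YG|+\delta|SG|\lesssim\kappa$, so
$|\sq|\lesssim\kappa\beta_f/\delta$. Take $\wt F:=F-\zeta_f-R$, and include
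$A\nabla R$ and $g_1e_m$ in $\rr$.
\end{proof}

\section{The Dirichlet problem}\label{S.dir}

We first show that a large part of a suitable surface ball carries a definite
amount of $\omega^z$. We then self-improve this property, as Bennewitz and Lewis
\cite{BL} did for harmonic measure and Genschaw and Hofmann \cite{GH} for
caloric measure. The curve in the next proof is of the type used in
\cite{CNP,NP}.

\begin{lemma}\label{L.chain}
For each $z\in\om$ there is a ball $B_z=B(\xi,r)$, with $\xi\in\pom$,
$r\approx\delta(z)$ and $d(z,\xi)\lesssim r$, such that every solution $u\ge0$
in $\om$ satisfies
\[
 u(z_1)\le C\big(r/\delta(z_1)\big)^Cu(z),\qquad z_1\in2B_z\cap\om.
\]
\end{lemma}

\begin{proof}
Let $\gamma(s):=(\Lambda se_m,\frac23\Lambda s^3e_m,s^2)$ and
$z_1\in\overline\om$. The point $z_1\circ\gamma(s)-\Lambda se_m$ is within
$C\Lambda^{1/3}s$ of $z_1$, so its height $h$ is at least $-C\Lambda^{1/3}s$.
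For a fixed large $\Lambda$ we thus have
\begin{equation}\label{E.rise}
 h(z_1\circ\gamma(s))\ge\Lambda s/2,\qquad s>0.
\end{equation}
For $0<c<1$, the element $\gamma(s)^{-1}\circ\gamma((1+c)s)$ has norm at most
$C\sqrt c\,s$ and time coordinate at least $cs^2$. When $c$ is small, Theorem
\ref{T.int}(2) compares the values of $u$ at the corresponding points of the
curve $z_1\circ\gamma$. It also compares $u(z_1)$ with $u(z_1\circ\gamma(s))$
for $s\le c\,\delta(z_1)$. Iteration gives
\begin{equation}\label{E.hchain}
 u(z_1)\le C\big(1+s/\delta(z_1)\big)^Cu(z_1\circ\gamma(s)).
\end{equation}

By Theorem \ref{T.int}(2) there is a ball $B(z_-,c\,\delta(z))$ in
$B(z,\delta(z)/2)$ on which $u\le Cu(z)$. By \eqref{E.rise}, the path
$z_-\circ\gamma(s)^{-1}$ leaves $\overline\om$ once $s>2h(z_-)/\Lambda$. So it
meets $\pom$ at a point $\xi$, for some $s\approx\delta(z)$, and
$\xi\circ\gamma(s)=z_-$. Let $r$ be a small multiple of $s$. By continuity and
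homogeneity of the group law, $z_1\circ\gamma(s)\in B(z_-,c\,\delta(z))$ for
all $z_1\in B(\xi,2r)$. Now apply \eqref{E.hchain}.
\end{proof}

\begin{lemma}\label{L.ample}
Put $\Delta_z:=B_z\cap\pom$. There is $c_0>0$ such that
$\omega^z(E)\le1-c_0$ for every Borel set $E$ with
$\sigma(E\cap\Delta_z)\le\frac12\sigma(\Delta_z)$.
\end{lemma}

\begin{proof}
Let $0\le F\in C_c^\infty(\G)$ and $\tau>u_F(z)$, and put
$\Phi:=\log(1+u_F/\tau)$. Then $\LL\Phi=-A\nabla\Phi\cdot\nabla\Phi$. By Lemma
\ref{L.chain}, $\int_{2B_z\cap\om}\Phi\lesssim r^Q$. Proposition \ref{P.green}
gives
\[
 \int_\pom\eta^2\Phi\,d\sigma+\int_\om\eta^2\delta|\nabla\Phi|^2
 \lesssim\int_\om\eta\Big(\kappa+\frac\delta r\Big)|\nabla\Phi|+r^{Q-1}.
\]
By Young's inequality and the Carleson bound for $\kappa$,
\[
 \fint_{\Delta_z}\log(1+F/\tau)\,d\sigma\le C.
\]
Choose a compact set $E'\subset\Delta_z\setminus E$ with
$\sigma(E')\ge\frac14\sigma(\Delta_z)$. If $F=1$ on $E'$, the last inequality
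forces $u_F(z)\ge c_0$. Letting $F$ decrease to $\one_{E'}$ gives
$\omega^z(E')\ge c_0$.
\end{proof}

\begin{proposition}\label{P.dir}
There is $\varepsilon>0$ such that, for every open $E\subset\pom$,
\begin{equation}\label{E.dens}
 \omega^z(E)\lesssim\Theta(z)^\varepsilon,\qquad
 \Theta(z):=\sup_{R\ge\delta(z)}\fint_{\Delta(\pi z,R)}\one_E\,d\sigma.
\end{equation}
Consequently $(D_\LL)_q$ and $(D_{\LL^*})_q$ are solvable for all
$q>1/\varepsilon$.
\end{proposition}

\begin{proof}
Fix a compact $E_0\subset E$ and put
$a(s):=\sup\{\omega^z(E_0):\Theta(z)\le s\}\le1$. The function $\Theta$ varies
by at most a factor $C_1$ on each Whitney ball. Let $0<s\le1$, and consider the
open set $E_1:=\{\M\one_E>s/K_1\}$, which contains $E$ for $K_1>1$.

Choose $K$ so that the right side of \eqref{E.bourg} is at least $1-c_0/2$. For
large $K_1$, the inequality $\Theta(z)\ge s/C_1$ implies
$\Delta(\pi z,K\delta(z))\subset E_1$, and hence $\omega^z(E_1)\ge1-c_0/2$.
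Let $O$ be the interior of $\{z\in\om:\Theta(z)\le s\}$. We claim that
\[
 \omega^z(E_0)\le\frac{a(C_1s)}{1-c_0/2}\,\omega^z(E_1),\qquad z\in O.
\]
On $\pd O\cap\om$ this holds because $s/C_1\le\Theta\le C_1s$. At points of
$\pom\setminus E_0$ the left side tends to zero. At points of $E_0$ we have
$\omega^z(E_1)\to1$,while $\omega^z(E_0)\le a(s)$ in $O$. The maximum principle proves the claim.

Now let $\Theta(z)\le s/K_2$, with $K_2$ much larger than $K_1$ and $C_1$. Then
$z\in O$. On balls of radius at least $\delta(z)$ which meet $\Delta_z$, the
density of $E$ is below $s/K_1$. The weak $(1,1)$ bound for $\M$ therefore gives
$\sigma(E_1\cap\Delta_z)\le C(K_1/K_2)\sigma(\Delta_z)
\le\frac12\sigma(\Delta_z)$. By Lemma \ref{L.ample} and the claim,
\[
 a(s/K_2)\le\frac{1-c_0}{1-c_0/2}\,a(C_1s).
\]
Iteration gives $a(s)\lesssim s^\varepsilon$, and \eqref{E.dens} follows by
inner regularity.

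Let $1/\varepsilon<q_1<q$, $f\in C_c(\pom)$ and $z\in\Upsilon(\xi)$. Applying
\eqref{E.dens} to the sets $\{|f|>s\}$,
\[
 |u_f(z)|\lesssim\int_0^\infty
 \min\big\{1,\,s^{-q_1}\M(|f|^{q_1})(\xi)\big\}^\varepsilon ds
 \lesssim\M(|f|^{q_1})(\xi)^{1/q_1}.
\]
The maximal theorem gives $(D_\LL)_q$, and reflection gives $(D_{\LL^*})_q$.
\end{proof}

\section{Proof of Theorems \ref{T.main} and \ref{T.dual}}\label{S.dual}

Theorem \ref{T.main} follows from Proposition \ref{P.dir} and Theorem
\ref{T.dual}(1), with $p_0'=1/\varepsilon$. It remains to prove Theorem
\ref{T.dual}.

\subsection{The Poisson--Dirichlet problem}
Put $\Delta_I:=\Delta(\pi z_I,Kr_I)$, with $K$ large. Choose
$\varphi_I\in C_c(\pom)$ with $\one_{\Delta_I}\le\varphi_I\le\one_{2\Delta_I}$.

\begin{lemma}\label{L.PD}
Assume $(D_{\LL^*})_q$. Let $\mu=\sum\mu_I$ be a finite sum with
$|\mu_I|\le c_Ir_I^{-2}\one_I$, let $\phi$ be its adjoint potential, and put
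$\mu^*:=\sum c_I\varphi_I$. Then
\[
 \|N\phi\|_q+\|\Ar(\delta\nabla\phi)\|_q\lesssim\|\mu^*\|_q.
\]
\end{lemma}

\begin{proof}
The adjoint potential $\phi_I$ of $\mu_I$ satisfies $|\phi_I|\lesssim c_I$ by
Lemma \ref{L.pot}. By \eqref{E.bourg}, $u^*_{\varphi_I}\ge\frac12$ on
$\overline I$. The maximum principle in $\om\setminus\overline I$ gives
$|\phi_I|\lesssim c_Iu^*_{\varphi_I}$. Hence $|\phi|\lesssim u^*_{\mu^*}$, which
bounds $N\phi$.

For the area function we adapt the convex function to the exponent, as in
\cite{DPP}. Let $s:=\min\{q,2\}$, $H:=N\phi+\mu^*$ and
$\Phi(y):=(y^2+\tau^2)^{s/2}-\tau^s$, with $\tau>0$. Then
\begin{gather*}
 0\le\Phi\le|y|^s,\qquad|\Phi'|\lesssim|y|^{s-1},\\
 \Phi''\gtrsim(y^2+\tau^2)^{(s-2)/2},\qquad|\Phi'|^2\lesssim|y|^s\Phi''.
\end{gather*}
Apply Proposition \ref{P.green}, for $\LL^*$, to $\Phi(\phi)$, which vanishes on
$\pom$. Using \eqref{E.chain}, Young's inequality and \eqref{E.emb}, we get
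\begin{align*}
 \int_\om\eta^2\delta\,\Phi''(\phi)|\nabla\phi|^2
 &\lesssim\int_{2B\cap\om}\Big(\frac{\kappa^2}\delta+\frac1r\Big)|\phi|^s
 +\int_{2B\cap\om}\delta|\mu||\phi|^{s-1}\\
 &\lesssim\int_{\Delta(\xi,Cr)}H^s\,d\sigma.
\end{align*}
Here we also used
$\int\delta|\mu_I||\phi|^{s-1}\lesssim c_I\int_{\Delta_I}(N\phi)^{s-1}d\sigma$.
Let $\tau\to0$.

If $q>2$, this says that $\Cc(\delta\nabla\phi)\lesssim\M(H^2)^{1/2}$, and
\eqref{E.tent} applies. If $q\le2$, let $r\to\infty$. By Fubini, the function
$J:=\Ar(\delta|\phi|^{(q-2)/2}\nabla\phi)^{2/q}$ satisfies
$\|J\|_q\lesssim\|H\|_q$. Finally,
$\Ar(\delta\nabla\phi)\le(N\phi)^{1-q/2}J^{q/2}\le N\phi+J$.
\end{proof}

We also need the following bound. If a solution $u$ has nontangential limit
zero almost everywhere on $\Delta(\pi z,C\delta(z))$, then
\begin{equation}\label{E.vert}
 |u(z)|\lesssim\delta(z)^{1-Q}\int_{B(\pi z,C\delta(z))\cap\om}|\nabla u|
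 \lesssim\delta(z)\,\M(\Nt\nabla u)(\xi),\qquad z\in\Upsilon(\xi).
\end{equation}
The first inequality follows from Theorem \ref{T.int}(1) and integration along
the lines parallel to $e_m$. The second follows by summing over Whitney balls.

\subsection{Proof of Theorem \ref{T.dual}(1)}

\emph{Step 1: the a priori estimate.} Take $\wt F,\rr,\sq$ from Proposition
\ref{P.approx}, and let $\om_k$ be an exhaustion of $\om$ by relatively compact
open sets. Let $w_k\in\HH$ solve
\[
 \LL w_k=\divg(\one_{\om_k}\rr)+\one_{\om_k}\sq.
\]
Put $\mathcal Nw(\xi):=\sup\{r_I^{-1}\fint_I|w|:\xi\in\Delta_I\}$. We claim
that
\begin{equation}\label{E.wk}
 \|\mathcal Nw_k\|_p\lesssim\|f\|_{\Lk}.
\end{equation}
By monotone convergence we may restrict the supremum to finitely many $I$.
Choose disjoint sets $E_I\subset\Delta_I$ on which it is attained at $I$, and
let $g\ge0$ with $\|g\|_{p'}=1$. Then
\[
 \int g\,\mathcal Nw_k\,d\sigma=\int_\om w_k\mu,\qquad
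 \mu:=\sum_I\frac{\operatorname{sgn}(w_k)\one_I}{r_I|I|}\int_{E_I}g\,d\sigma.
\]
Lemma \ref{L.PD} applies with $c_I\approx\sigma(\Delta_I)^{-1}\int_{E_I}g$. For
$g_1\ge0$ we have $\int\mu^*g_1\lesssim\int g\,\M g_1$, so
$\|\mu^*\|_{p'}\lesssim1$. Let $\phi$ be the adjoint potential of $\mu$. By
Lemma \ref{L.energy}, \eqref{E.tent} and \eqref{E.emb},
\[
 \int_\om w_k\mu=\int_{\om_k}(\rr\cdot\nabla\phi-\sq\phi)
 \lesssim\|\Ar\se\|_p\big(\|\Ar(\delta\nabla\phi)\|_{p'}+\|N\phi\|_{p'}\big)
 \lesssim\|f\|_{\Lk}.
\]
This proves \eqref{E.wk}.\medskip

\emph{Step 2: existence.} The function $\wt F-w_k$ is a solution in $\om_k$. By
\eqref{E.wk} and Theorem \ref{T.int}(1), a subsequence converges locally
uniformly to a solution $u$ in $\om$. Fatou's lemma gives
$\|\mathcal N(u-\wt F)\|_p\lesssim\|f\|_{\Lk}$. For $z\in\Upsilon(\xi)$, apply
Theorem \ref{T.int}(1) to $|u-\wt F(z)|$ on small balls covering
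$B(z,\delta(z)/2)$. This gives
\[
 \frac{|u(z)-\PP f(z)|}{\delta(z)}
 +\Big(\fint_{B(z,\delta(z)/2)}|\nabla u|^2\Big)^{1/2}
 \lesssim\mathcal N(u-\wt F)(\xi)+\sup_{r>0}n_f(\xi,r).
\]
Hence \eqref{E.R} holds, and $u\to f$ nontangentially almost everywhere.

If $f$ is Lipschitz with compact support, then $n_f\lesssim_f(1+\|z\|)^{-Q}$. So
$\wt F$ is bounded and continuous on $\overline\om$, and
$\nabla\wt F,\rr,\delta\sq\in L^2(\om)$. In this case $w_k$ converges in $\HH$,
and $u=u_f$ by Lemma \ref{L.cont}.\medskip

\emph{Step 3: uniqueness.} Let $u$ be a solution with $\Nt(\nabla u)\in L^p$ and
zero boundary values. By \eqref{E.vert}, $N(u/\delta)\in L^p$. Let $\phi$ be the
adjoint potential of $\mu\in C_c(\om)$, so that $N\phi\in L^{p'}$. Let
$\Psi=\eta_R\,\theta(\rho/\ep)$, with $\ep$ small and $R$ large. Lemma
\ref{L.energy} applies to $\Psi u$ and $\phi$, and gives
\[
 \int u\mu=\int\big(uA\nabla\Psi\cdot\nabla\phi-\phi A\nabla u\cdot\nabla\Psi
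 +u\phi\,Y\Psi\big).
\]
Using Theorem \ref{T.int}(1) on Whitney balls, we bound the right side by a
constant times
\[
 \sup_{\substack{\delta\approx\ep\\B(\xi_0,CR)}}|\phi|\,
 \int_{\Delta(\xi_0,CR)}N(u/\delta)\,d\sigma
 +\|N(u/\delta)\|_p\,\big\|N(\phi\one_{\G\setminus B(\xi_0,R/2)})\big\|_{p'}.
\]
The first term tends to zero with $\ep$, by Lemma \ref{L.pot}. The second tends
to zero as $R\to\infty$ by dominated convergence, because
$|\phi|\lesssim\delta^{-(Q-1)/p'}\|N\phi\|_{p'}$. Hence $u=0$.\qed

\subsection{Proof of Theorem \ref{T.dual}(2)}
Fix $\Delta=\Delta(\xi,r)$. Let $\eta$ be a bump for $B(\xi,C_1r)$, with $C_1$
large, and put $u:=1-u_\eta\ge0$. By \eqref{E.dens} there is $K$ such that
$u\ge\frac12$ outside $B(\xi,Kr)$. By $(R_\LL)_p$, \eqref{E.bump} and
\eqref{E.vert}, the function $H:=N(\one_{B(\xi,2r)}u/\delta)$ satisfies
$\|H\|_p\lesssim r^{(Q-1)/p-1}$.

Let $z\in\om$ with $d(z,\xi)=4Kr$, and put $B:=B(z,Kr)$. Let $U$ be the
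potential of a function $0\le\mu\le r^{-2}\one_B$ with compact support in $\om$.
Lemma \ref{L.pot} and the maximum principle give $|U|\lesssim u$ in
$B(\xi,2Kr)\cap\om$. Let $\chi$ be a bump for a ball $B'$ of small radius $\ep$
centred on $\Delta$. By Lemmas \ref{L.energy} and \ref{L.zero} and Theorem
\ref{T.int}(1),
\[
 \int\mu\,u_\chi^*=\int\big(UY\chi-A\nabla U\cdot\nabla\chi\big)
 \lesssim\ep^{-2}\int_{4B'\cap\om}|U|\lesssim\int_{CB'\cap\pom}H\,d\sigma.
\]
Let $0\le f\in C_c(\Delta)$. Cover $\Delta$ by such balls with bounded overlap,
and majorise $f$ by $\sum(\sup_{B'\cap\pom}f)\chi$. Letting $\ep\to0$ gives
$\int\mu u_f^*\lesssim\|f\|_{p'}\|H\|_p$. Taking the supremum over $\mu$ bounds
the integral of $u_f^*$ over $B\cap\om$. The extension of $u_f^*$ by zero is an
adjoint subsolution in $B$. So Theorem \ref{T.int}(1) and Lemma
\ref{L.decay}(1) give
\[
 u_f^*(z)\lesssim\Big(\frac{\delta(z)}r\Big)^\vartheta
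 \Big(\fint_\Delta f^{p'}d\sigma\Big)^{1/p'}.
\]
For a fixed $z$, the boundary is covered by balls $\Delta(\xi,d(z,\xi)/(4K))$,
with boundedly many at each dyadic scale above $c\,\delta(z)$. A partition of
unity and a geometric series give $Nu_f^*\lesssim\M(|f|^{p'})^{1/p'}$ for every
$f\in C_c(\pom)$. Hence $(D_{\LL^*})_q$ is solvable for $q>p'$.\qed

\section{The Regularity datum}\label{S.datum}

\begin{proof}[Proof of Theorem \ref{T.datum}]
(1) Mark the objects of the second coordinate system with a prime. The measures
$\sigma$ and $\sigma'$ are Ahlfors regular of the same dimension, so they are
comparable, and $n_f'\approx n_f$. Let $a$ be nearly optimal for
$\beta_f(\xi,r)$. The ball $\Delta(\xi,r)$ contains a box \eqref{E.box}, so
$|\nabla a|\lesssim n_f(\xi,r)$. On $\pom$, $a$ is the sum of an affine function
of the new tangential velocity and $c\psi'$, with $|c|\le|\nabla a|$. Therefore
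\[
 \beta_f'(\xi,r)\lesssim\beta_f(\xi,r)+n_f(\xi,r)\,\beta'_{\psi'}(\xi,r).
\]
Now \eqref{E.emb} and \eqref{E.norm2} give one inequality, and the other follows
by symmetry.

(2) We first prove an estimate valid on every Lipschitz graph. Put
\begin{gather*}
 o_f(\xi,r):=\frac1r\fint_{|x|<r^3,\,|t|<r^2}|f(\xi\circ(0,x,t))-f(\xi)|\,dx\,dt,\\
 \mathcal Df:=\Big(\int_0^\infty o_f(\cdot,r)^2\frac{dr}r\Big)^{1/2}.
\end{gather*}
Let $\hat\beta_f$ be the Euclidean analogue of $\beta_f$ on the slices where
$(x,t)$ is fixed. Enclose $\Delta(\xi,r)$ in a box \eqref{E.box}. Compare $f$ on
this box with the best affine approximation on one slice, and average over the
slices. This gives
\[
 \beta_f(\xi,r)\lesssim\M\big(o_f(\cdot,Cr)+\hat\beta_f(\cdot,Cr)\big)(\xi).
\]
Using constants and Poincar\'e's inequality on the slices, and the bound
$o_f(\cdot,r)\lesssim\mathcal Df$, we get in the same way
$n_f(\xi,r)\lesssim\M(\mathcal Df+|\nabla_{\hat v}f|)(\xi)$. Dorronsoro's
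theorem \cite{Do} states that on each slice the $L^p$ norm of
$(\int\hat\beta_f^2\,dr/r)^{1/2}$ is at most $C\|\nabla_{\hat v}f\|_p$. The
Fefferman--Stein maximal inequality now gives
\[
 \|f\|_{\Lk}\lesssim\|\nabla_{\hat v}f\|_p+\|\mathcal Df\|_p.
\]

Let $\psi=0$. For fixed $\hat v$, a linear change of $(x,t)$ turns $Y$ into
$\pd_t$. Then $o_f$ is at most its analogue for differences in $t$, plus the
maximal function in $t$ of its analogue for differences in $x$. Strichartz's
theorem \cite{St} states that, for $0<s<1$ and $1<p<\infty$,
\[
 \Big\|\Big(\int_0^\infty\Big(\fint_{|y|<r}|g(\cdot+y)-g|\,dy\Big)^2
 \frac{dr}{r^{1+2s}}\Big)^{1/2}\Big\|_p\approx\big\||D|^sg\big\|_p.
\]
We use it with $s=\frac12$ in $t$ and with $s=\frac13$ in $x$. One more
application of the Fefferman--Stein inequality gives
$\|\mathcal Df\|_p\lesssim\||Y|^{1/2}f\|_p+\||D_x|^{1/3}f\|_p$.
\end{proof}

\end{document}
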